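# Exact sampling from element-free distributions

Claude

*Autonomous unpublished manuscript*

## Abstract

A probabilistic program that receives a distribution as an argument can only draw samples from it. If the program is polymorphic, it cannot inspect those samples either, except perhaps to compare them for equality. This paper determines what such programs can compute exactly.

We show that a nonnegative quantity can be computed from countably many coins of unknown bias if and only if it is lower semicontinuous and satisfies a polynomial lower bound. This extends the Bernoulli factory theorems of Keane and O'Brien, and of Paes Leme and Schneider, to infinite dimension, arbitrary domains and weighted programs. For distributions on a Polish space, and for element-free distributions, the lower bound amounts to robustness under contamination.

We give two applications. At first-order types, a natural transformation between functors of distributions is defined by a polymorphic program exactly when its coefficients are lower semicontinuous and robust. We also characterize the functions of an unnormalized discrete measure that have nonnegative unbiased estimators, which refutes a conjecture of Jacob and Thiery.

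## 1 Introduction

Suppose we are given a sampler for an unknown distribution $\mu$, and that all we can do with its samples is test them for equality. Consider three tasks.

1. Flip a coin whose bias is the weight of the heaviest atom of $\mu$.
2. Return an element $x$ with probability proportional to $\mu\{x\}^{3/2}$, given that $\mu$ has an atom.
3. Return an element $x$ with probability proportional to $\mu\{x\}^{1/2}$, given that $\mu$ has finite support.

We want exact answers, after a number of samples that is almost surely finite. None of the tasks depends on the names of the elements, so symmetry does not tell them apart. We will see that the first two are possible and the third is not.

### 1.1 Naturality and polymorphism

Blanchi and Paquet [3], following Jacobs [13], study *element-free distributions*: the multisets of weights that remain when the atoms of a distribution are forgotten. They show that the natural transformations $G\to GG$, where $G$ is the Giry functor, correspond to random element-free distributions. They then ask how naturality relates to polymorphism for probabilistic programs, in the manner of Wadler's free theorems [24].

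Polymorphic programs give natural transformations, but the converse fails. Write a distribution on $X+X$ as $p\mu_1+(1-p)\mu_2$. Returning $\mu_1$ when $p>\frac12$, and $\mu_2$ otherwise, is natural in $X$. No program does this.

There are two obstructions. Let $f(\mu)$ be the probability of some outcome of a program.

- Each halting run reads finitely many samples, so $f$ is *lower semicontinuous*.
- Suppose the outcome can occur after $m$ samples from $\mu$. If we sample from $\varepsilon\mu+(1-\varepsilon)\nu$ instead, then with probability $\varepsilon^m$ the first $m$ samples all come from $\mu$. So $f(\varepsilon\mu+(1-\varepsilon)\nu)\ge c\,\varepsilon^m$, whatever $\nu$ is. We call $f$ *robust* if such a bound holds locally uniformly in $\mu$, wherever $f(\mu)>0$.

We prove that there are no other obstructions (Theorems 6.3 and 6.6):
$$\text{definable}\;=\;\text{natural}\;+\;\text{lower semicontinuous}\;+\;\text{robust}.$$

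### 1.2 Bernoulli factories

The simplest problem of this kind is to turn a coin of unknown bias $p$ into a coin of bias $f(p)$. Keane and O'Brien [15] characterized the possible $f$. Paes Leme and Schneider [22] did the same for finitely many coins, including the boundary of the cube.

An unknown distribution has infinitely many parameters, and an element-free one has no coordinates that can be sampled directly. We therefore need a theorem for infinitely many coins, whose biases range over an arbitrary set. This is Theorem 3.5.

### 1.3 Unnormalized measures

Probabilistic languages describe unnormalized measures by attaching weights to runs [8]. A weighted program computes $f$ when its weight is a nonnegative unbiased estimator of $f$.

Jacob and Thiery [12] asked for which $g$ one can turn nonnegative unbiased estimators of $\lambda$ into a nonnegative unbiased estimator of $g(\lambda)$. They showed that $g$ must be nondecreasing, and that power series with nonnegative coefficients are possible. They conjectured that these series are the only examples. We find all such $g$ (Corollary 4.7). They include $\sqrt\lambda$ and $\log(1+\lambda)$.

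### 1.4 Summary of contributions and outline

In §3 we prove the theorem for countably many coins. In §4 we introduce robustness, and treat Polish spaces and weighted samplers. In §5 we show that robustness also suffices when samples can only be compared for equality. In §6 we deduce the two definability theorems.

Each way of accessing samples determines the space on which semicontinuity is required.

| Access to samples | Space | Result |
|---|---|---|
| Continuous tests | Distributions, with weak convergence | Theorem 4.4 |
| Weighted samples | Finite measures, with their order | Theorem 4.6 |
| Shapes only | Distributions of shapes | Theorem 6.3 |
| Equality tests | Element-free distributions | Corollary 5.4, Theorem 6.6 |

We start in §2 by making precise what we mean by a program.

## 2 Distributions and procedures

All measurable spaces are standard Borel. We write $GX$ for the probability measures on $X$, $MX$ for the finite measures, and $I=[0,1]$. For $0<\varepsilon\le1$, the inequality $\nu\ge\varepsilon\mu$ in $GX$ means that $\nu=\varepsilon\mu+(1-\varepsilon)\nu'$ for some $\nu'\in GX$. We put $\|\mu-\nu\|=\sup_B|\mu(B)-\nu(B)|$.

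We use two standard facts. Every probability measure is the image of Lebesgue measure on $[0,1)$ under a Borel map [14]. If the measure is nonatomic, the map can be taken to be a Borel isomorphism [16, Thm. 17.41].

The element-free distribution $\mathrm{mc}(\mu)$ of $\mu$ is the list $a_1\ge a_2\ge\dots\ge0$ of the weights of its atoms. The set $\nabla$ of such lists, with $\sum_ja_j\le1$, is compact for coordinatewise convergence.

### 2.1 Procedures

**Definition 2.1.** A *procedure* with input space $Z$ holds a uniformly distributed seed, and reads samples $z_1,z_2,\ldots\in Z$ one at a time. Before each read it may instead halt, returning an output and a weight in $[0,\infty)$. All its choices are Borel functions of the seed and of the samples read so far.

When the samples are independent with law $\mu$, the procedure *computes* the measure
$$B\longmapsto \mathbb E[\text{weight};\ \text{the run halts with output in }B].$$
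The total mass of this measure is the *expected weight*. A run of weight zero needs no output. The procedure is *unweighted* if its weight is always $1$.

A *sample coin* is a function $c(\mu)=\int k\,d\mu^n$, where $k:Z^n\to[0,1]$ is Borel. A procedure can flip a coin of bias $c(\mu)$ by reading $n$ samples. We have
$$|c(\mu)-c(\nu)|\le n\|\mu-\nu\|,\qquad\quad \nu\ge\varepsilon\mu\ \Longrightarrow\ c(\nu)\ge\varepsilon^nc(\mu). \tag{1}$$

**Lemma 2.2.** *The expected weight of a procedure is a countable sum of sample coins. In particular it is lower semicontinuous in total variation.*

*Proof.* After we integrate out the seed, the runs that halt after $n$ samples contribute $\int k_n\,d\mu^n$ for a Borel function $k_n:Z^n\to[0,\infty]$. Write $k_n$ as a countable sum of functions into $[0,1]$, and use (1). ∎

### 2.2 Polymorphic procedures

A *container* is a functor $FX=\coprod_{s\in S}X^{n_s}$, with a countable set $S$ of *shapes* and finite arities $n_s$. Examples are $X$, $X+X$, lists over $X$, and constant countable sets. The *pattern* of a finite list of elements of $FX$ records their shapes, and which of their entries are equal.

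**Definition 2.3.** Let $F,F'$ be containers. A procedure from $FX$ to $F'X$ is *polymorphic* if its choices depend only on the seed and the shapes of the samples read. It gives its output as a shape of $F'$, together with a pointer to an entry of one of those samples for each position. It is *polymorphic with equality* if its choices may also depend on the pattern of the samples.

A polymorphic procedure runs unchanged at every $X$. The definition describes the behaviour of a program that has loops and Borel primitives, and that treats $X$ as an abstract type. We do not fix a syntax.

## 3 Countably many coins

In this section the unknown is only a family of biases.

**Definition 3.1.** A *coin space* is a set $D$ with a countable family of functions $c_i:D\to[0,1]$, its *coins*. It carries the pseudometric $d(x,y)=\sum_{i\ge1}2^{-i}|c_i(x)-c_i(y)|$.

A *coin procedure* is defined as in Definition 2.1, except that each read is an independent flip of a coin of its choice. At $x\in D$, coin $i$ has bias $c_i(x)$.

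A *test* is the acceptance probability of an unweighted coin procedure that makes a fixed finite list of flips and then accepts or rejects. Tests are uniformly continuous. They are closed under products and under multiplication by constants in $[0,1]$. Every test is a finite nonnegative combination of *monomials*, that is, finite products of factors $c_i$ and $1-c_i$.

**Definition 3.2.** A function $f:D\to[0,\infty]$ is *admissible* if it is lower semicontinuous and, for every $x$ with $f(x)>0$, there is a test $q$ with $q(x)>0$ and $q\le f$ on all of $D$.

Any countable sum of nonnegative multiples of tests is admissible. We will show the converse.

### 3.1 Exhausting a function by tests

**Lemma 3.3.** *Let $g:D\to\mathbb R$ be uniformly continuous, and let $t,\delta>0$. There is a test $L$ with $L\ge\frac12$ where $g\ge t$, and $L\le\delta$ where $g\le t/2$.*

*Proof.* Choose $N$ and $\eta>0$ such that $|g(x)-g(y)|<t/2$ whenever $|c_i(x)-c_i(y)|\le2\eta$ for all $i\le N$. Flip each of the first $N$ coins $R$ times. Accept if there is a $y$ with $g(y)\ge t$ such that each observed frequency is within $\eta$ of $c_i(y)$.

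By Chebyshev's inequality, with probability at least $1-N/(4R\eta^2)$ all frequencies are within $\eta$ of the true biases $c_i(x)$. On that event we accept if $g(x)\ge t$, and reject if $g(x)\le t/2$. Take $R$ large. ∎

The next lemma builds a procedure in stages. We think of $s_j$ as the probability of reaching stage $j$.

**Lemma 3.4.** *Let $f$ be admissible. There is a rule which, given uniformly continuous functions $s_1,\dots,s_j:D\to[0,1]$, produces a test $e_j$, with the following property. For every sequence $(s_j)$, the sum $T=\sum_js_je_j$ satisfies $T\le f$ everywhere, and $T(x)=f(x)$ at every $x$ with $\inf_js_j(x)>0$.*

*Proof.* Put
$$f_n(x)=\inf_y\big(\min(f(y),n)+n\,d(x,y)\big).$$
These functions are bounded and Lipschitz, and they increase to $f$ because $f$ is lower semicontinuous.

Let $Q$ be the countable set of functions $q\le f$ that are a monomial multiplied by a rational in $[0,1]$. By admissibility, if $f(x)>0$ then $q(x)>0$ for some $q\in Q$. List the triples $(q,n,t)$, with $q\in Q$, $n\ge1$ and $t\in(0,1]$ rational, so that each occurs infinitely often.

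Write $T_j=\sum_{i\le j}s_ie_i$. We maintain the invariant $f-T_j\ge2^{-j}f$, which holds for $j=0$. Let $(q,n,t)$ be the $j$th triple, and put
$$r=f-T_{j-1},\qquad g=f_n-T_{j-1}.$$
Then $g$ is uniformly continuous and $g\le r$. Take $L$ from Lemma 3.3 with $\delta=2^{-j}$, and define
$$e_j=\tfrac t4\,L\,q .$$
Where $g>t/2$, we have $e_j\le t/4\le r/2$. Elsewhere $e_j\le2^{-j}q\le2^{-j}f\le r/2$. So $f-T_j\ge r/2\ge2^{-j}f$. The invariant is preserved, and $T\le f$.

Now suppose that $\sigma=\inf_js_j(x)>0$ and $T(x)<f(x)$. Choose a triple with $q(x)>0$ and $f_n(x)-T(x)\ge t$. At every stage that uses this triple we have $g(x)\ge t$, and so
$$s_j(x)e_j(x)\ge\sigma\,t\,q(x)/8 .$$
There are infinitely many such stages. Hence $T(x)=\infty$, contradicting $T(x)<f(x)$. ∎

### 3.2 The factory theorem

**Theorem 3.5.** *Let $D$ be a coin space, and let $(f_y)_{y\in Y}$ be a countable family of functions $D\to[0,\infty]$.*

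1. *There is a coin procedure that gives mass $f_y(x)$ to the output $y$, for all $x$ and $y$, if and only if every $f_y$ is admissible. The procedure can be chosen to halt on every run, with a bounded expected number of flips.*
2. *If every $f_y$ is admissible and $\sum_yf_y\le1$, there is also an unweighted such procedure. It halts almost surely at every $x$ where $\sum_yf_y(x)=1$.*

*Proof.* A finite transcript of flips contributes to the mass of $y$ a monomial multiplied by a constant in $[0,\infty]$. There are countably many transcripts, so admissibility is necessary.

For sufficiency in (1), Lemma 3.4 with all $s_j=1$ gives $f_y=\sum_je_{y,j}$. Choose a pair $(y,j)$ with probability $\pi_{y,j}>0$, and run the test $e_{y,j}$. If it accepts, return $y$ with weight $1/\pi_{y,j}$. Otherwise return weight $0$. If $\pi_{y,j}$ decays fast enough, the expected number of flips is bounded.

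For (2), give each stage a label $y\in Y$, using every label infinitely often. At a stage labelled $y$, we run the next test that Lemma 3.4 supplies for $f_y$, and halt with output $y$ if it accepts. The function we hand to the rule is the probability of reaching that stage. It is a product of factors $1-e$ over the earlier tests $e$, so it is uniformly continuous.

The procedure outputs $y$ with some probability $T_y\le f_y$. Fix $x$. If the probability of never halting is positive, then $T_y(x)=f_y(x)$ for all $y$ by Lemma 3.4. If it is zero, then $\sum_yT_y(x)=1\ge\sum_yf_y(x)$, and again every inequality is an equality. ∎

**Example 3.6.** A function $f:D\to[0,1]$ is the bias of a procedure that halts almost surely if and only if $f$ and $1-f$ are admissible. For $D\subseteq(0,1)$ this is the theorem of [15], and for $D=[0,1]^n$ it is the main theorem of [22]. On any coin space, every continuous $f$ with values in some interval $[\delta,1-\delta]$, $\delta>0$, qualifies.

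**Corollary 3.7.** *Let $D\subseteq GZ$. A function $D\to[0,\infty]$ is the expected weight of a procedure if and only if it is admissible for some countable family of sample coins.*

*Proof.* Combine Lemma 2.2 and Theorem 3.5. ∎

**Corollary 3.8.** *Allow signed, integrable weights. A function $f:D\to\mathbb R$ on a coin space is the expected weight of a coin procedure if and only if $f=f_1-f_2$ for lower semicontinuous $f_1,f_2:D\to[0,\infty)$.*

*Proof.* For necessity, separate the positive and negative parts of the weight. Conversely, $1+f_1$ and $1+f_2$ are admissible. Run one of their procedures, chosen by a fair coin, and multiply its weight by $2$ or $-2$ respectively. ∎

## 4 Robustness

Admissibility still refers to tests. We now replace the lower bound by a condition that mentions only mixtures.

### 4.1 The domination property

We will need procedures that already hold some data $\bar x$, which we call *marks*. A *sampling space* is a set $GZ\times\Theta$, where $\Theta$ is the set of possible marks, with countably many coins of the form
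$$c(\mu;\bar x)=\int k(\bar x,z_1,\dots,z_n)\,d\mu^n .$$
Here $k$ takes values in $[0,1]$ and is Borel in the $z_i$. Every test has the same form, so (1) holds for tests when the marks are fixed. If $\Theta$ is a point, we omit it.

A subset $D$ is *saturated* if $(\mu;\bar x)\in D$ and $\nu\ge\varepsilon\mu$ imply $(\nu;\bar x)\in D$. The whole space is an example.

**Definition 4.1.** Let $D$ be saturated. A function $f:D\to[0,\infty]$ is *robust* if every point where $f>0$ has a neighbourhood $U$ in $D$, and constants $c>0$ and $m\in\mathbb N$, such that
$$f(\nu;\bar x)\ge c\,\varepsilon^m\qquad\text{whenever }(\mu';\bar x)\in U\text{ and }\nu\ge\varepsilon\mu'.$$

**Definition 4.2.** A sampling space has the *domination property* if, for every point $p$ and every neighbourhood $U$ of $p$, there is a test $q$ with $q(p)>0$ and the following property. Whenever $q(\nu;\bar x)>0$, there is a $\mu'$ with $(\mu';\bar x)\in U$ and $\nu\ge q(\nu;\bar x)\,\mu'$.

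Informally, any distribution that can pass the test contains a piece resembling $p$, and the mass of that piece is at least the probability of passing.

**Proposition 4.3.** *On a saturated set $D$, admissible functions are robust. If the sampling space has the domination property, then lower semicontinuous robust functions on $D$ are admissible.*

*Proof.* Let $q\le f$ be a test with $q(p)>0$. By (1), $f$ satisfies Definition 4.1 at $p$ with $U=\{q>q(p)/2\}$.

Conversely, let $f(p)>0$, and take $U,c,m$ from Definition 4.1. We may assume $c\le1$, and that $U$ contains the points of $D$ within distance $2\eta$ of $p$. By (1), there is a $\delta>0$ such that replacing $\mu'$ by $(1-\delta)\mu'+\delta\nu$ always moves a point by less than $\eta$. Apply Definition 4.2 to the open ball of radius $\eta$ about $p$, obtaining a test $q$.

Let $(\nu;\bar x)\in D$ have $q(\nu;\bar x)>0$. Take the corresponding $\mu'$ and put $\mu''=(1-\delta)\mu'+\delta\nu$. Since $\mu''\ge\delta\nu$, the point $(\mu'';\bar x)$ lies in $D$, and hence in $U$. Also $\nu\ge q(\nu;\bar x)\mu''$. So $f\ge c\,q^m$ wherever $q>0$. Thus the test $c\,q^{m+1}$ lies below $f$ on $D$, and it is positive at $p$. ∎

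### 4.2 Distributions on a Polish space

Let $Z$ be Polish. A *continuous coin* is a function $\mu\mapsto\int\varphi\,d\mu$, where $\varphi:Z\to[0,1]$ is continuous.

**Theorem 4.4.** *Let $D\subseteq GZ$ be saturated, with the weak topology. A function $f:D\to[0,\infty]$ is the expected weight of a procedure that flips continuous coins if and only if it is lower semicontinuous and robust. If $Z$ is countable and discrete, this describes the expected weights of all procedures.*

*Proof.* Necessity follows from Theorem 3.5 and Proposition 4.3. If $Z$ is countable and discrete, every sample coin is a countable sum of multiples of monomials in the continuous coins $\mu\{z\}$. So, by Lemma 2.2, necessity then holds for all procedures.

For sufficiency, fix countably many continuous coins that generate the weak topology [16, §17.E]. Enlarge the family so that the sets $\{\varphi>0\}$ form a base of $Z$. It remains to check the domination property.

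A neighbourhood $U$ of $\mu$ contains all $\mu'$ with $|\int\psi\,d\mu'-\int\psi\,d\mu|<\eta$ for $\psi$ in some finite set of bounded continuous functions. Choose a probability measure $\sum_{i\le r}w_i\delta_{z_i}$, with each $z_i$ in the support of $\mu$, that satisfies these inequalities with $\eta/2$. Choose $\varphi_i$ in our family such that $\varphi_i(z_i)>0$, and each $\psi$ is within $\eta/2$ of $\psi(z_i)$ on $\{\varphi_i>0\}$.

Put $q(\nu)=\prod_i\int\varphi_i\,d\nu$. Then $q(\mu)>0$. If $q(\nu)>0$, the measure
$$\mu'=\sum_iw_i\,\frac{\varphi_i\,\nu}{\int\varphi_i\,d\nu}$$
lies in $U$, and $q(\nu)\mu'\le\nu$. ∎

**Example 4.5.** A lower semicontinuous concave $f\ge0$ on $GZ$ is robust, because $\nu\ge\varepsilon\mu'$ implies $f(\nu)\ge\varepsilon f(\mu')$. So every such functional has a nonnegative unbiased estimator.

### 4.3 Weighted samplers

Let $A$ be a nonempty countable set. A *weighted sampler* for $\rho\in MA$ is a distribution $\mu$ on $A\times[0,\infty)$ such that $\int[a'=a]\,w\;\mu(da',dw)=\rho(a)$ for every $a$. We call $\rho$ the *mean* of $\mu$.

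**Theorem 4.6.** *Let $g:MA\to[0,\infty]$. There is a procedure with expected weight $g(\rho)$ on every weighted sampler of every $\rho$ if and only if the following hold.*

1. *$g$ is monotone.*
2. *$g$ is lower semicontinuous for pointwise convergence.*
3. *If $g(\rho)>0$, there are a finite set $B\subseteq\operatorname{supp}\rho$, $c>0$ and $n\in\mathbb N$ such that $g(\rho')\ge c\prod_{a\in B}\min(\rho'(a),1)^n$ for all $\rho'$.*

*The procedure can be chosen to halt on every run.*

*Proof.* Let $f(\mu)$ be the value of $g$ at the mean of $\mu$. Let $\mu_\rho$ be the sampler that draws $a$ from $\rho/\rho(A)$ and attaches the weight $\rho(A)$. For $\rho=0$, take any point mass with weight $0$.

*Necessity.* By Lemma 2.2, $f$ is lower semicontinuous in total variation.

For (1), let $\rho\le\rho'$, and put $\rho_\varepsilon=(\rho'-(1-\varepsilon)\rho)/\varepsilon$. The sampler $(1-\varepsilon)\mu_\rho+\varepsilon\mu_{\rho_\varepsilon}$ has mean $\rho'$, and tends to $\mu_\rho$ as $\varepsilon\to0$. So $g(\rho)\le g(\rho')$.

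For (2), let finite sets $B_j$ increase to $A$. Modify $\mu_\rho$ by setting the weight to zero when $a\notin B_j$, and otherwise with probability $1/j$. These samplers tend to $\mu_\rho$, and have means $\rho_j=(1-1/j)\rho|_{B_j}$. So $g(\rho)\le\liminf_jg(\rho_j)$. For fixed $j$, every $\rho'$ sufficiently close to $\rho$ dominates $\rho_j$. Now (2) follows from (1).

For (3), the case $\rho=0$ follows from (1). Otherwise $\mu_\rho$ is discrete, so Lemma 2.2 gives $c>0$ and $a_1,\dots,a_n\in\operatorname{supp}\rho$ such that
$$f(\mu)\ge c\prod_{i\le n}\mu\{(a_i,\rho(A))\}\qquad\text{for all samplers }\mu .$$
Let $B=\{a_1,\dots,a_n\}$. Given $\rho'$, put
$$\varepsilon=\frac{\prod_{a\in B}\min(\rho'(a),1)}{(1+|B|)(1+\rho(A))}.$$
Then $\varepsilon|B|<1$, and $\varepsilon\rho(A)\le\rho'(a)$ for $a\in B$. So for a suitable $\rho''\in MA$, the sampler
$$\varepsilon\sum_{a\in B}\delta_{(a,\rho(A))}+(1-\varepsilon|B|)\,\mu_{\rho''}$$
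has mean $\rho'$. Thus $g(\rho')\ge c\,\varepsilon^n$.

*Sufficiency.* Use the coins $c_{a,b}(\mu)=\frac1b\int[a'=a]\min(w,b)\,d\mu$, for $a\in A$ and integers $b\ge1$. The mean $\rho(a)=\sup_bb\,c_{a,b}(\mu)$ is lower semicontinuous in $\mu$. So if $\mu'$ tends to $\mu$, and has mean $\rho'$, then $\min(\rho',\rho)$ tends to $\rho$ pointwise. By (1) and (2), $f$ is lower semicontinuous.

Finally, $c_{a,1}(\mu)\le\min(\rho(a),1)$, and $c_{a,1}(\mu)>0$ when $\rho(a)>0$. By (3), $f$ is admissible. Apply Theorem 3.5. ∎

Taking $A$ to be a point solves the problem of [12].

**Corollary 4.7.** *Let $g:[0,\infty)\to[0,\infty)$ be nonzero. Independent samples of an arbitrary nonnegative random variable with finite mean $\lambda$ can be turned into a nonnegative unbiased estimator of $g(\lambda)$ if and only if $g$ is nondecreasing, left-continuous, and satisfies $g(\lambda)\ge c\lambda^n$ on $[0,1]$ for some $c>0$ and $n$.*

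So $g$ need not be a power series, or even continuous.

## 5 Sampling without elements

We now consider procedures that compare samples for equality. Fix a container $F$ and an integer $k\ge0$. Every standard Borel space embeds in $I$, so we take $Z=FI$. The marks are $k$ distinct points $\bar x$ of $I$, and patterns now also record which entries equal which marks.

For each pattern $\sigma$ of $n$ samples we have a coin
$$c_\sigma(\mu;\bar x)=\mu^n\{(y_1,\dots,y_n):\ (\bar x;y_1,\dots,y_n)\text{ has pattern }\sigma\}.$$
These coins define the *element-free sampling space* of $F$ with $k$ marks.

### 5.1 Domination for patterns

**Theorem 5.1.** *The element-free sampling space has the domination property.*

*Proof.* Fix $(\mu;\bar x)$. We may assume that $U$ is given by the inequalities $|c_\pi-c_\pi(\mu;\bar x)|<\eta$, where $\pi$ ranges over a finite set of patterns, each with at most $\ell$ samples.

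*Step 1: a typical pattern.* Let $\sigma$ be a pattern of $n$ samples, with shapes $s_1,\dots,s_n$. For a pattern $\pi$ of $j$ samples, choose $j$ independent uniform indices in $\{1,\dots,n\}$. Let $t_\pi(\sigma)$ be the probability that they are distinct and select the subpattern $\pi$ of $\sigma$. Also put
$$b(\sigma)=\frac1n\sum_{i\le n}\min\Big(1,\frac{n_{s_i}}n\Big).$$

Suppose $\sigma$ is the pattern of $n$ samples from $\mu$, with marks $\bar x$. As $n\to\infty$, the mean of $t_\pi(\sigma)$ tends to $c_\pi(\mu;\bar x)$. Its variance is $O(1/n)$, because disjoint sets of indices give independent events. The mean of $b(\sigma)$ tends to $0$ by dominated convergence. So we can fix $n$ and $\sigma$ with $c_\sigma(\mu;\bar x)>0$ and
$$|t_\pi(\sigma)-c_\pi(\mu;\bar x)|<\eta/2\ \text{ for each }\pi,\qquad \ell^2\big(1/n+b(\sigma)\big)<\eta/2. \tag{2}$$

An equality class of $\sigma$ that contains no mark is *shared* if it meets at least two samples, and *private* otherwise. Let $N\ge1$ bound the total number of entries in the samples of $\sigma$. Our test is
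$$q=\big(c_\sigma/2N^2\big)^{N+1}.$$

*Step 2: fixing the shared values.* Let $\delta=c_\sigma(\nu;\bar x')>0$. For $v\in I$, let $\omega(v)$ be the probability that a sample from $\nu$ has one of the shapes $s_1,\dots,s_n$ and contains $v$. Then $\sum_v\omega(v)\le N$. Call $v$ *heavy* if $\omega(v)\ge\delta/2N$. There are at most $2N^2/\delta$ heavy values.

Draw $n$ samples from $\nu$, and consider a shared class that meets samples $i\ne j$. Conditioning on sample $i$, we see that the probability that the pattern is $\sigma$ and the value of this class is not heavy is at most $\delta/2N$. There are at most $N$ shared classes. So with probability at least $\delta/2$, the pattern is $\sigma$ and all shared values are heavy.

Hence there is one assignment of values to the shared classes such that the event
$$E=\{\text{the pattern is }\sigma\text{, and the shared classes take these values}\}$$
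has probability at least $(\delta/2)(\delta/2N^2)^N\ge q(\nu;\bar x')$.

*Step 3: averaging.* Let $\mu'$ be the law of a uniformly chosen member of a list drawn from $\nu^n$ conditioned on $E$. Each marginal of the conditioned law is at most $\nu/\nu^n(E)$. So $\nu\ge q(\nu;\bar x')\mu'$.

It remains to show that $(\mu';\bar x')\in U$. To draw $j\le\ell$ samples from $\mu'$, take $j$ independent conditioned lists and $j$ independent uniform indices. The marks and the shared values are the same in all lists, and private values differ from them. So the samples have the subpattern of $\sigma$ selected by the indices, unless two indices coincide or two samples have a private value in common.

For a given pair of samples, the indices coincide with probability $1/n$. For the other event, condition on the first sample, of shape $s$, and on the second list. Each of the at most $n_s$ values in the first sample is private to at most one member of that list. The conditional probability is therefore at most $\min(1,n_s/n)$, and the average of this bound is $b(\sigma)$.

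Thus $|c_\pi(\mu';\bar x')-t_\pi(\sigma)|\le\ell^2(1/n+b(\sigma))$, and (2) finishes the proof. ∎

**Corollary 5.2.** *Let $D$ be a saturated subset of the element-free sampling space. A function on $D$ is the expected weight of a polymorphic procedure with equality, which is given the marks, if and only if it is lower semicontinuous and robust. Both parts of Theorem 3.5 hold for families of such functions.*

*Proof.* The expected weight of such a procedure has the form $\sum_\sigma\kappa_\sigma c_\sigma$ with $\kappa_\sigma\in[0,\infty]$, so it is admissible. Conversely, such a procedure can flip every $c_\sigma$. Apply Proposition 4.3 and Theorems 3.5 and 5.1. ∎

### 5.2 Functions of an element-free distribution

Now let $FX=X$. To a point $(\mu;\bar x)$ we associate its *marked element-free distribution* $(r;a)$. Here $r_i=\mu\{x_i\}$, and $a$ lists the weights of the unmarked atoms in decreasing order. These pairs form a compact space $\nabla_k$ under coordinatewise convergence, and $\nabla_0=\nabla$. The following fact is familiar from Kingman's theory [17].

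**Lemma 5.3.** *The coins $c_\sigma$ depend only on $(r;a)$, and they induce the topology of $\nabla_k$.*

*Proof.* By inclusion and exclusion, each $c_\sigma$ is a polynomial in the $r_i$ and the power sums $\sum_ja_j^l$, for $l\ge2$. These sums are continuous, because $\sum_{j>J}a_j^l\le a_J\le1/J$. The $r_i$ and the power sums are themselves coins, and they determine $(r;a)$. Finally, continuous functions that separate the points of a compact space induce its topology. ∎

For element-free quantities, looking at the elements does not help. So we obtain a criterion for *all* procedures.

**Corollary 5.4.** *For $f:\nabla\to[0,\infty]$, the following are equivalent.*

1. *$f\circ\mathrm{mc}$ is the expected weight of a procedure with input space $I$.*
2. *$f\circ\mathrm{mc}$ is the expected weight of a polymorphic procedure with equality.*
3. *$f$ is lower semicontinuous on $\nabla$, and $f\circ\mathrm{mc}$ is robust.*

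*Proof.* Corollary 5.2 and Lemma 5.3 give (2) ⇔ (3), and (2) ⇒ (1) is immediate.

Assume (1). Use the seed to give each newly seen value a fresh uniform label, and run the given procedure on the labels. This is polymorphic with equality. Conditionally on the labels $u_x$ of the atoms, the labels are independent with law
$$\sum_x\mu\{x\}\,\delta_{u_x}+\Big(1-\sum_x\mu\{x\}\Big)\mathrm{Leb}.$$
This is the base measure construction of [3]. Almost surely this law has the same element-free distribution as $\mu$, so the expected weight is unchanged. ∎

**Example 5.5.** The weight $a_1$ of the heaviest atom is continuous on $\nabla$. If $\nu\ge\varepsilon\mu$, then $a_1(\nu)\ge\varepsilon a_1(\mu)$ and $1-a_1(\nu)\ge\varepsilon(1-a_1(\mu))$. So $a_1$ and $1-a_1$ are robust, and task 1 of §1 is possible.

By compactness, every continuous $f:\nabla\to(0,1)$ is also the bias of a procedure that halts almost surely. On the other hand, the nonatomic mass $1-\sum_ja_j$ is not lower semicontinuous, so it has no nonnegative unbiased estimator.

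## 6 Polymorphic procedures as natural transformations

We now allow outputs that contain elements. Fix containers $F$ and $F'$, and consider families of functions
$$H_X:G(FX)\longrightarrow M(F'X).$$
We assume no measurability of $H_X$. A polymorphic procedure *defines* $H$ if it computes $H_X(\mu)$ for all $X$ and $\mu$. In that case $H$ is natural for all Borel maps. If the procedure uses equality, $H$ is natural for injective Borel maps.

We first use naturality to extract numerical coefficients from $H$. The tool is a variant of a lemma in [3, §8].

**Lemma 6.1.** *Give each of $k$ coordinates a colour. Let $\Delta\subseteq[0,1)^k$ consist of the points whose coordinates of equal colour are distinct. Let $\rho$ be a finite measure on $\Delta$. Suppose $\rho$ is invariant when the dyadic intervals of any given length are permuted by translations, with one permutation for each colour. Then $\rho$ is a multiple of Lebesgue measure.*

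*Proof.* The dyadic cubes of side $2^{-n}$ contained in $\Delta$ all have the same mass $m_n$, by invariance. Subdividing a cube gives $m_n=2^km_{n+1}$. So $\rho$ agrees with one multiple of Lebesgue measure on all these cubes. Any two of them are nested or disjoint, and they cover $\Delta$ and generate its Borel sets. ∎

### 6.1 Without equality

A *wiring* $w$ consists of input shapes $s_1,\dots,s_k$, an output shape $s'$, and a pair $(i,l)$ with $i\le k$ and $l\le n_{s_i}$ for each position of $s'$. We require that every $i$ is used, and that first uses come in increasing order. There are countably many wirings, and each induces a map
$$w:X^{n_{s_1}}\times\dots\times X^{n_{s_k}}\to F'X .$$
For $\mu\in G(FX)$, write $p\in GS$ for the law of the shape. When $p_s>0$, write $\mu_s$ for the law of the entries given the shape $s$.

**Proposition 6.2.** *If $H$ is natural, there are unique functions $f_w:GS\to[0,\infty)$, vanishing whenever some $p_{s_i}=0$, such that*
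$$H_X(\mu)=\sum_wf_w(p)\;w_*(\mu_{s_1}\times\dots\times\mu_{s_k}).$$

*Proof.* Fix $p$, and let
$$Z_p=\{(s,u,l):p_s>0,\ u\in[0,1),\ 1\le l\le n_s\}.$$
Define $\gamma_p\in G(FZ_p)$ by drawing $s$ from $p$, drawing $u$ uniformly, and returning the shape $s$ with entries $(s,u,l)$.

An element of $F'Z_p$ is the same as a wiring with all $p_{s_i}>0$, together with $u_1,\dots,u_k$ such that the pairs $(s_i,u_i)$ are distinct. Permuting dyadic intervals, separately for each $s$, preserves $\gamma_p$. By naturality it preserves $H_{Z_p}(\gamma_p)$. By Lemma 6.1, the part of this measure with wiring $w$ is a multiple $f_w(p)$ of Lebesgue measure. This proves the formula for $\gamma_p$, and also uniqueness.

For a general $\mu$ with shape law $p$, write $\mu_s$ as the image of Lebesgue measure under a Borel map $g_s:[0,1)\to X^{n_s}$. The map $(s,u,l)\mapsto g_s(u)_l$ carries $\gamma_p$ to $\mu$. The formula follows by naturality. ∎

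**Theorem 6.3.** *A family $H$ is defined by a polymorphic procedure if and only if it is natural and each coefficient $f_w$ is lower semicontinuous and robust on $GS$. If such an $H$ takes values of mass at most $1$, the procedure can be chosen unweighted. It then halts almost surely on every input where the mass is $1$.*

*Proof.* Suppose a polymorphic procedure defines $H$. Given the seed and the shapes, its samples are independent with laws $\mu_s$. By uniqueness, $f_w(p)$ is the expected weight of the runs whose pointers form the wiring $w$. This is the expected weight of a procedure with input space $S$, so Theorem 4.4 applies.

Conversely, the $f_w$ are admissible for the coins $p_s$, by Theorem 4.4 and its proof. Also $\sum_wf_w(p)$ is the mass of $H_X(\mu)$. Use Theorem 3.5 to select a wiring $w$ with mass $f_w(p)$, looking only at shapes. If the weight is nonzero, read further samples until fresh ones of shapes $s_1,\dots,s_k$ have appeared, and return their image under $w$. This wait is almost surely finite, because $f_w(p)>0$ forces every $p_{s_i}>0$. ∎

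**Example 6.4.** If $F$ has one shape, then $GS$ is a point, and every natural transformation is definable. This agrees with the absence of side conditions in [3].

For $FX=X+X$ and $F'X=X$, the natural transformations with values in $G$ are
$$p\mu_1+(1-p)\mu_2\ \longmapsto\ g(p)\mu_1+(1-g(p))\mu_2,$$
for arbitrary $g:[0,1]\to[0,1]$ with $g(0)=0$ and $g(1)=1$. Such a map is definable if and only if $g$ is continuous, $g(p)\ge cp^m$ and $1-g(p)\ge c(1-p)^m$ for some $c>0$ and $m$.

### 6.2 With equality

Let $FX=X$. An element of $F'X$ is determined by its pattern $w$, together with the list $\bar x$ of its $k=k_w$ distinct entries in order of first occurrence.

Let $D_k$ be the set of $(\mu;\bar x)$ such that either every $x_i$ is an atom of $\mu$, or $\mu$ is not purely atomic. This set is saturated. For every $\mu$, it contains $(\mu;\bar x)$ for $\mu^k$-almost all tuples $\bar x$ of distinct points.

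**Proposition 6.5.** *Let $H_X:GX\to M(F'X)$ be natural for injections. There are unique functions $h_w:D_{k_w}\to[0,\infty)$, depending only on the marked element-free distribution, such that the part of $H_X(\mu)$ with pattern $w$ is*
$$h_w(\mu;\bar x)\;\mu^{k_w}(d\bar x)\qquad\text{on tuples of distinct points.}$$

*Proof.* If $\mu$ is purely atomic, naturality for the inclusion of its atoms lets us assume that $X$ is the set of atoms. Otherwise, naturality for isomorphisms lets us assume that $X$ is the disjoint union of the atoms and $[0,1)$, and that $\mu$ is a multiple of Lebesgue measure on $[0,1)$.

Divide the tuples of distinct points into countably many cells, by specifying which coordinates are atoms and which atoms they are. Each cell has positive $\mu^k$-measure. By Lemma 6.1, $H_X(\mu)$ is a constant multiple of $\mu^k$ on each cell.

Two cells with the same marked element-free distribution, possibly for different $\mu$, are matched by a measure-preserving isomorphism. So their constants agree. Every value of $(r;a)$ occurring in $D_k$ arises from a cell, which gives uniqueness. ∎

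**Theorem 6.6.** *A family $H_X:GX\to M(F'X)$ is defined by a polymorphic procedure with equality if and only if it is natural for injections and each density $h_w$ is lower semicontinuous and robust. If such an $H$ takes values of mass at most $1$, the procedure can be chosen unweighted. It then halts almost surely on every input where the mass is $1$.*

*Proof.* Suppose a procedure defines $H$. Group its halting runs by the pattern of the $n$ samples read and by the pointers returned. In each group, regard the $k$ samples that supply the distinct output entries as marks. The group then contributes a density $\kappa\,c_\sigma(\mu;\bar x)$, where $\kappa$ is a constant and $\sigma$ is the marked pattern of the other $n-k$ samples. By uniqueness, $h_w$ is a countable sum of such terms. So it is admissible, and hence lower semicontinuous and robust.

Conversely, each $h_w$ is admissible on $D_{k_w}$, by Proposition 4.3 and Theorem 5.1. For a test $e$ on $D_{k_w}$, define a *trial* $(w,e)$ as follows. Read $k_w$ samples $\bar x$. If they are distinct, run $e$ on fresh samples with marks $\bar x$. If $e$ accepts, the trial succeeds, and its output has pattern $w$ and entries $\bar x$. This output has density $e(\mu;\bar x)$.

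For a weighted procedure, write $h_w=\sum_je_{w,j}$ by Lemma 3.4. Run one randomly chosen trial $(w,e_{w,j})$, and weight its output by the reciprocal of the probability of that choice.

For an unweighted procedure, label the stages by patterns $w$, using each infinitely often. At each stage we run one trial, and halt if it succeeds. The probability $s(\mu)$ of reaching a given stage is a finite linear combination of pattern probabilities. So it is uniformly continuous on every $D_k$. At a stage labelled $w$, we hand $s$ to the rule of Lemma 3.4 for $h_w$, and use the test it returns.

The outputs with pattern $w$ have a density $T_w\le h_w$. Fix $\mu$. If the probability of never halting is positive, then $T_w(\mu;\cdot)=h_w(\mu;\cdot)$ by Lemma 3.4. If it is zero, the procedure computes a measure of mass $1$ below $H_X(\mu)$, and the two measures are equal. ∎

The densities may be unbounded, so this procedure does more than accept or reject with probability $h_w$.

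**Example 6.7.** For $\beta>0$, consider returning $x$ with probability proportional to $\mu\{x\}^\beta$. The density is
$$h(r;a)=\frac{r^{\beta-1}}{r^\beta+\sum_ja_j^\beta}\quad\text{for }r>0,\qquad h(0;a)=0 .$$

If $\beta>1$, then $h$ is continuous where $r>0$, and $h\ge r^{\lceil\beta\rceil}$. So $h$ is lower semicontinuous and robust. The mass is $1$ whenever $\mu$ has an atom, and task 2 of §1 is possible.

Let $\beta<1$, and let $\mu$ have finite support. Move mass $\varepsilon_N$ uniformly onto $N$ new points, where $\varepsilon_N\to0$ and $N^{1-\beta}\varepsilon_N^\beta\to\infty$. At each atom of $\mu$, the density then tends to $0$. But the density computed by any polymorphic procedure with equality is lower semicontinuous. So task 3 is impossible.

## 7 Conclusions

**Summary.** Lower semicontinuity and a polynomial lower bound characterize exact computation from countably many coins. For continuous tests and for equality tests, the lower bound is equivalent to robustness. At the first-order types of §6, these conditions are precisely what separates natural transformations from polymorphic procedures.

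**Related work.** Our starting point is [3]. From it we take the question about polymorphism, relabelling from a base measure, and the method of evaluating a natural transformation at a uniform distribution and comparing dyadic cubes. Bloch and Fritz [4] use naturality to characterize product measures. Patterns of samples from a container are the relationally exchangeable structures of Crane and Dempsey [5].

The closest earlier results to Theorem 3.5 are [15] and [22]; see also [18, 20, 21]. Repeatedly subtracting the acceptance probability of an empirical test is the method of Keane and O'Brien. Lemma 3.4 adds two ingredients. Multiplying by a test below $f$ removes any analysis of the boundary. Revisiting countably many local requirements removes compactness and continuity.

The weighted procedure uses randomized summation, as in [19, 23]. The perturbation by rare large weights in Theorem 4.6 is from [12]. Averaging the marginals of a conditioned product measure, in Theorem 5.1, is borrowed from Csiszár's approach to Sanov's theorem [7].

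Unbiased estimation from a fixed number of samples goes back to Halmos [11]. The sequential problem for one coin, which Corollary 3.8 includes, was studied in [2, 10].

Power series with nonnegative coefficients are the morphisms of probabilistic coherence spaces [9]. Crubillé characterizes them by absolute monotonicity [6], and relates the corresponding exponential to de Finetti's theorem [1]. Those series are also specified on subprobability inputs. Our results describe their restrictions to probability inputs, which form a much less rigid class.

**Perspectives.** Our procedures are Borel, and we have not addressed computability. We give no rates for the number of samples used by unweighted procedures. It would be interesting to relate those rates to smoothness on $\nabla$, as [21] does for one coin.

We have not treated outputs that are themselves samplers. With equality, we have treated outputs containing elements only for the input $GX$. Finally, Theorem 3.5 applies to any interface for an abstract type, such as an order or a metric, but the domination property must be checked for each one. We do not know which interfaces have it.
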